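# Renormalization of QCD in the interpolating momentum subtraction scheme beyond three loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** The renormalization group functions of QCD in the interpolating momentum subtraction schemes are known to three loops for general values of the kinematic parameter $\omega$. We find their leading large $N_f$ terms at every loop order, in closed form and for arbitrary $\omega$. We also prove that the $L$ loop Banks-Zaks exponents are independent of scheme and gauge up to an explicit remainder, at each fixed point of the gauge parameter near the top of the conformal window. Evaluating this remainder shows that varying $\omega$ between $\frac12$ and $2$ does not bracket the true exponents there. In the maximal abelian gauge, setting the gauge parameter to zero leaves a relative error of up to $10\%$ that higher loops do not remove.

## 1 Introduction.

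A coupling defined by a vertex function at fixed momenta can be used with any regularization. The price is that its running depends on the finite parts of off-shell 3-point functions. In Quantum Chromodynamics (QCD) the standard examples are the momentum subtraction (MOM) schemes of Celmaster and Gonsalves, [1], where all three legs have the same virtuality. Gracey and Simms, [2], allowed one virtuality to differ by a factor $\omega$, as had been done for the quark mass operator in [3,4]. They renormalized QCD to three loops in the resulting interpolating (iMOM) schemes, in the Landau gauge and the maximal abelian gauge (MAG). Two exponents at the Banks-Zaks fixed point, [5], appeared numerically to be scheme independent near the top of the conformal window, and their spread between $\omega=\frac12$ and $2$ was proposed as an error estimate. Higher orders, and an analytic account of the agreement, were left open.

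Since then the Landau gauge $\beta$-functions and quark mass anomalous dimension have reached four loops at $\omega=1$, [6,7,8]. We know of no result beyond three loops for general $\omega$. As for the exponents, it is well established that for a single coupling their expansion about the top of the window is scheme independent, [9,10,11,12]. In a kinematic scheme, however, the gauge parameter $\alpha$ enters the $\beta$-function as a second coupling. The fixed points of this coupled system were studied numerically in [13,14]. The latter work found approximate agreement between schemes and gauges, and noted that $\alpha=0$ is not a fixed point in the MAG.

We extend both parts of [2]. First, we determine each renormalization group function to all orders in the coupling at its first non-vanishing order in $1/N_f$. We add the abelian part of the next order for the two $\beta$-functions whose leading order is trivial. The formulae give new four loop terms for $\omega\neq1$, and new terms from five loops onwards even at $\omega=1$. They also show that the iMOM series for the mass anomalous dimension diverges for almost every $N_f$. Second, we derive the leading truncation error of both exponents for the coupled system at any loop order.

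Section 2 sets up the large $N_f$ integrals and section 3 gives the renormalization group functions. The exponents are treated in section 4, and section 5 discusses the scope of the results. An appendix evaluates the quark loop in the triple gluon vertex.

## 2 Formalism.

We follow the conventions of [2], so that $a=g^2/(16\pi^2)$ and

$$\beta=\mu^2\frac{da}{d\mu^2}=\sum_{L\ge1}\beta_La^{L+1},\qquad \gamma_{\bar\psi\psi}=\mu^2\frac{d\ln m}{d\mu^2}=\sum_{L\ge1}\gamma_La^L \tag{2.1}$$

with $\gamma_1=-3C_F$. In Euclidean space the subtraction point is $p^2=q^2=\mu^2$ and $(p+q)^2=\omega\mu^2$, where $0<\omega<4$. We set $\mu=1$, $p_1=p$, $p_2=-q$ and

$$c=\cos\theta=p_1\cdot p_2=1-\tfrac12\omega . \tag{2.2}$$

The 2-point functions are required to have no corrections at unit momentum. The mass is fixed by the same condition on the coefficient of the unit matrix in the Green's function of $\bar\psi\psi$. The coupling is fixed by the coefficient of $\gamma_\sigma$ in the quark-gluon vertex (iMOMq), by the tree structure of the ghost-gluon vertex (iMOMh), or by the coefficient of $\delta_{\mu\nu}p_\sigma$ in the triple gluon vertex (iMOMg). In the last case $\mu$ and $\nu$ belong to the legs $p$ and $q$. We work in the Landau gauge until stated otherwise.

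Put $b=\frac43T_FN_f$ and let $N_f\to\infty$ at fixed $ba$. Once single quark loops have been summed into the gluon propagator and vertices, each further loop costs a factor $1/N_f$. The first non-vanishing order of a function therefore collects its highest power of $N_f$ at every loop order. We use the standard bubble chain method, [15]. A gluon line carries the factor

$$\bar a(k^2)=\frac{\bar a}{1-b\bar a\ln k^2}={\cal B}\big[(k^2)^{-u}\big],\qquad {\cal B}[f]\equiv\sum_{n\ge0}(-b)^nf^{(n)}(0)\,\bar a^{n+1} \tag{2.3}$$

where $\bar a$ is the coupling with the gluon self-energy subtracted at $k^2=1$. The quark and ghost Green's functions are corrected only at $O(1/N_f)$, so at leading order $\bar a$ is the coupling of both iMOMq and iMOMh.

We need the form factors $A$ and $J_c$ of the inverse quark and ghost propagators, the form factor $\Lambda$ of the mass operator, and the abelian part $V$ of the coefficient of $\gamma_\sigma$. At $O(1/N_f)$ each comes from a graph with one chain and has the form

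$$F=1+\int\frac{d^4k}{\pi^2}\frac{\bar a(k^2)}{k^2}N_F(k) . \tag{2.4}$$

Let $l_i=k-p_i$, let $\chi$ be the angle between $k$ and $p_1$, and let $k_\perp$ be the part of $k$ orthogonal to $p_1$ and $p_2$. The Dirac traces give

$$\begin{aligned}N_A&=C_F\frac{3(1-p_1\cdot k)-2\sin^2\chi}{l_1^2}, & N_{J_c}&=-C_A\frac{\sin^2\chi}{l_1^2},\\ N_\Lambda&=3C_F\frac{l_1\cdot l_2}{l_1^2l_2^2}, & N_V&=C_F\frac{l_1\cdot l_2-2k_\perp^2+c\,k_\perp^2/k^2}{l_1^2l_2^2} .\end{aligned} \tag{2.5}$$

For $V$ we traced with a $\gamma$-matrix orthogonal to $p_1$ and $p_2$. The $\delta_{\mu\nu}$ part of the gluon propagator then gives $2l_1\cdot l_2-2k_\perp^2$, and the subtracted $k_\mu k_\nu$ part gives $l_1\cdot l_2-ck_\perp^2/k^2$.

With $t=k^2$ and $\langle\,\cdot\,\rangle$ the angular average, define

$$\tilde N_F(u)=\int_0^\infty dt\,t^{-u}\langle N_F\rangle .$$

Multiplying all squared external momenta by $\xi$ multiplies this by $\xi^{-u}$. Hence

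$$\frac{dF}{d\ln\xi}\bigg|_{\xi=1}=-{\cal B}[u\tilde N_F],\qquad V-A={\cal B}[\tilde N_V-\tilde N_A] . \tag{2.6}$$

These two quantities may be computed in four dimensions. In any dimension the term of $\langle N_F\rangle$ that causes the overall divergence is independent of the external momenta, so the derivative removes it. It cancels in $V-A$ by the abelian Ward identity. The only subdivergences are the bubbles, which are subtracted in (2.3), and the remaining integrals converge at each order in $\bar a$.

For $t\le1$ the Gegenbauer expansion, [16], reads $1/l_1^2=\sum_{n\ge0}t^{n/2}\sin((n+1)\chi)/\sin\chi$. Orthogonality gives

$$\Big\langle\frac1{l_1^2}\Big\rangle=1,\quad\Big\langle\frac{k_\mu}{l_1^2}\Big\rangle=\frac t2p_{1\mu},\quad\Big\langle\frac{\sin^2\chi}{l_1^2}\Big\rangle=\frac{3-t}4,\quad \tau\equiv\Big\langle\frac1{l_1^2l_2^2}\Big\rangle=\sum_{m\ge1}\frac{t^{m-1}\sin m\theta}{m\sin\theta} . \tag{2.7}$$

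With $e=p_1-p_2$ and $s=p_1+p_2$ we also have

$$k_\perp^2=t-\frac{(k\cdot e)^2}{\omega}-\frac{(k\cdot s)^2}{4-\omega},\quad 2k\cdot e=l_2^2-l_1^2,\quad 2k\cdot s=2+2t-l_1^2-l_2^2 \tag{2.8}$$

and therefore

$$\Big\langle\frac{k_\perp^2}{l_1^2l_2^2}\Big\rangle=\frac{1+t-(1-2ct+t^2)\tau}{2(1+c)} .$$

The region $t>1$ follows from the inversion $k\to k/k^2$, which sends $l_i^2$ to $l_i^2/t$. The transforms of $1/(l_1^2l_2^2)$ and $k_\perp^2/(l_1^2l_2^2)$ are then

$$\begin{aligned}T(u)&=\int_0^1dt\,\tau\,(t^{-u}+t^u)=\frac2{\sin\theta}\sum_{m\ge1}\frac{\sin m\theta}{m^2-u^2},\\ W(u)&=\frac1{2(1+c)}\left[\frac2{u(2-u)}-T(u)+2cT(u-1)-T(u-2)\right].\end{aligned} \tag{2.9}$$

The function $T$ is a special case of the generating function of the ladder integrals, [17]. Using $2l_1\cdot l_2=l_1^2+l_2^2-\omega$ and writing $D(u)=(1-u^2)(2-u)$ we obtain

$$\begin{aligned}\tilde N_A&=\frac{3C_F}{D},\qquad\tilde N_{J_c}=-\frac{3C_A}{2uD},\qquad\tilde N_\Lambda=3C_F\left[\frac1{u(1-u)}-\frac\omega2T(u)\right],\\ \tilde N_V&=\tfrac13\tilde N_\Lambda-2C_FW(u)+cC_FW(u+1).\end{aligned} \tag{2.10}$$

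## 3 Renormalization group functions.

In a MOM scheme the renormalized mass is the bare mass times $\Lambda/A$ at the subtraction point. Similarly $Z_\psi=1/A$ and $Z_c=1/J_c$, with bare form factors throughout. Equation (2.6) therefore gives, at leading order,

$$\gamma_A=b\bar a,\quad\gamma_\psi=3C_F{\cal B}[u/D],\quad\gamma_c=-\tfrac32C_A{\cal B}[1/D],\quad\gamma_{\bar\psi\psi}=-3C_F{\cal B}[G] \tag{3.1}$$

where

$$G(u)=\frac1{1-u}-\frac u{D(u)}-2u\tan\frac\theta2\sum_{m\ge1}\frac{\sin m\theta}{m^2-u^2}=\sum_{n\ge0}g_nu^n . \tag{3.2}$$

The first three expressions in (3.1) involve only propagators and are of a known type, [15,18]. The kinematics enter through $G$. Since $T$ is even in $u$,

$$g_n=\begin{cases}\frac13(2+2^{-n})&n\text{ even}\\[2pt] \frac13(1+2^{-n})-2\tan\frac\theta2\,\mathrm{Cl}_{n+1}(\theta)&n\text{ odd}\end{cases} \tag{3.3}$$

with $\mathrm{Cl}_{2j}(\theta)=\sum_{m\ge1}\sin(m\theta)/m^{2j}$. In the iMOMq and iMOMh schemes $a=\bar a$, so for every $L$

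$$\boxed{\gamma_L^{\rm iMOMq,h}=-3C_F\,(L-1)!\;g_{L-1}\,(-b)^{L-1}+O(N_f^{L-2})} \tag{3.4}$$

In particular the leading terms at four and five loops are

$$\gamma_4=18C_Fb^3\left[\tfrac38-2\tan\tfrac\theta2\,\mathrm{Cl}_4(\theta)\right],\qquad\gamma_5=-\tfrac{99}2C_Fb^4 .$$

At odd loop orders the leading term does not depend on $\omega$. This explains why the three loop coefficient $-2.666667N_f^2$ is the same for all three values of $\omega$ in [2].

In the iMOMg scheme the vertex itself is corrected at leading order, by one quark loop. The appendix shows that

$$a=\bar a(1-\lambda b\bar a)^2,\qquad\lambda=\frac12-\frac{1+(\omega-3)\ln\omega}{4-\omega}+\frac{6[T(0)-\ln\omega]}{(4-\omega)^2} . \tag{3.5}$$

Set $z=\lambda b\bar a$ and $y=\lambda ba=z(1-z)^2$. Since $\mu^2d\bar a/d\mu^2=b\bar a^2$, we have

$$\beta^{\rm iMOMg}=ba^2\,\frac{1-3z}{(1-z)^3} . \tag{3.6}$$

By Lagrange inversion the coefficient of $y^n$ in a function $H(z)$ is $1/n$ times that of $z^{n-1}$ in $H'(z)(1-z)^{-2n}$. We apply this to the fraction in (3.6), whose derivative is $-6z/(1-z)^4$, and to the powers of $z$ in (3.1). This gives

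$$\boxed{\begin{aligned}\beta_L^{\rm iMOMg}&=-\frac6{L-1}\binom{3L-2}{L-3}\lambda^{L-1}b^L+O(N_f^{L-1})\qquad(L\ge3)\\ \gamma_L^{\rm iMOMg}&=\frac{3C_Fb^{L-1}}L\sum_{j=1}^L(-1)^jj!\binom{3L-j-1}{L-j}g_{j-1}\lambda^{L-j}+O(N_f^{L-2})\end{aligned}} \tag{3.7}$$

The field anomalous dimensions follow from the same substitution. Table 1 lists four and five loop values.

Equations (3.4) and (3.7) also hold in the MAG. Diagonal and off-diagonal gluons receive the same quark loops, and their colour factors on a quark line add up to $C_F$. The longitudinal part of the propagator is not dressed. At this order it adds to $\Lambda/A$ only a constant times the bare product $\alpha_{\rm o}a_{\rm o}$, which does not depend on $\mu$.

For iMOMq and iMOMh the leading $\beta$-function is simply $ba^2$. The next order has the colour factors $C_F$ and $C_A$, and we can give the $C_F$ part. Broadhurst, [19], found that in the abelian theory

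$$\mu^2\frac{d\bar a}{d\mu^2}=b\bar a^2\big(1+3C_F{\cal B}[P]\big),\qquad P(u)=\frac{32}{3(2-u)}\sum_{m\ge2}\frac{(-1)^mm}{[m^2-(1-u)^2]^2} \tag{3.8}$$

through $O(1/N_f)$. When $C_A=0$ the ghosts decouple and the iMOMh coupling is $\bar a$. The iMOMq coupling is $\bar a(V/A)^2=\bar a(1+2C_F{\cal B}[U])$, where $C_FU=\tilde N_V-\tilde N_A$.

To simplify $U$, let $E(u)=2\sum_{m\ge1}m\cos(m\theta)/(m^2-u^2)$ and $T=T(u)$. Shifting the summation index in (2.9) gives

$$\begin{aligned}(1+u)T(1+u)&=cuT+E-\frac1u,\\ (2+u)T(2+u)&=(2c^2-1)uT+2c\Big(E-\frac1u\Big)-\frac2{1+u}.\end{aligned}$$

These relations and their images under $u\to-u$ imply

$$W(u)=\frac{(1+c)/u+cE-(1-u\sin^2\theta)T}{(1+c)(1-u)(2-u)},\qquad W(u+1)=\frac{cT-E}{(1+c)(1-u^2)}$$

and so

$$U(u)=\frac1{D(u)}\left\{(4+u)\left[\frac{T-cE}{1+c}-1\right]-(1-c)(4+u^3)T\right\}. \tag{3.9}$$

A small change of coupling $a=\bar a(1+\delta)$ adds $ba^2(a\,d\delta/da-\delta)$ to the $\beta$-function. Thus for $L\ge2$ the $C_F(T_FN_f)^{L-1}$ term of $\beta_L^{\rm iMOMq}$ is

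$$C_F\,b\,(-b)^{L-2}\left[3P^{(L-2)}(0)+2(L-2)U^{(L-2)}(0)\right]. \tag{3.10}$$

For iMOMh the term with $U$ is omitted. For Quantum Electrodynamics, (3.10) is the complete $O(1/N_f)$ correction in the scheme defined by the fermion vertex.

We now compare with fixed order computations for $SU(3)$. At $\omega=\frac12$, $1$ and $2$ our formulae give the following coefficients, all of which agree with [2] in both gauges.

| term | $\omega=\frac12$ | $\omega=1$ | $\omega=2$ |
|---|---|---|---|
| $N_f$ in $\gamma_2^{\rm iMOMq,h}$ | $-0.607233$ | $-1.791876$ | $-3.551816$ |
| $N_f^2$ in $\gamma_3^{\rm iMOMg}$ | $-32.4911$ | $-48.1433$ | $-74.6686$ |
| $N_f^3$ in $\beta_3^{\rm iMOMg}$ | $-1.95863$ | $-2.65812$ | $-3.75289$ |

At $\omega=1$, (3.7) gives the four loop term $-20.429348N_f^4$ of [6], and $C_FU(0)=-1.62493$ is the one loop vector form factor of [7]. As $\omega\to0$ we have $T-cE\to2$, so $U$ vanishes for all $u$, as the Ward identity requires.

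A further test is the conversion factor $m^{\overline{\rm MS}}/m^{\rm iMOM}=1+\sum x_na^n$, written in terms of the $\overline{\rm MS}$ coupling. In that variable $\bar a=a/(1+\frac53ba)$, which multiplies $G$ by $e^{5u/3}$. Differentiating the conversion factor with respect to $\ln\mu^2$ gives, at leading order,

$$n\,b\,x_n=\gamma^{\overline{\rm MS}}_{n+1}+3C_F(-b)^n\frac{d^n}{du^n}\left[e^{5u/3}G(u)\right]_{u=0}. \tag{3.11}$$

The leading $\overline{\rm MS}$ coefficients are known to all orders, [20]. For $SU(3)$ they include $\gamma_4=-5.005344\,b^3$ and $\gamma_5=0.44250\,b^4$. At $\omega=1$ we recover the term $-2.184402N_f^2$ of $x_3$ found in [8]. The next coefficient is new,

$$x_4=2.83909\,N_f^3+O(N_f^2).$$

Finally we consider large orders. From (3.3),

$$g_n=\frac{1-\omega}2+(-1)^n\,\frac{1+3\omega}6+O(2^{-n}). \tag{3.12}$$

The first term is the leading infrared renormalon, at $u=1$. It cancels between the vertex and the self-energy exactly when $\omega=1$, which singles out the symmetric point. The second term never cancels, so the leading large $N_f$ series diverges for every $\omega$. This remains true in the iMOMg scheme, since (3.5) is a convergent and invertible change of variable.

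The divergence carries over to finite $N_f$. We borrow an idea used for normal forms in [21], which exploits polynomial dependence on a parameter. Pólya's inequality, [22], states that a polynomial of degree $n$ with leading coefficient $\ell$ has modulus at most $M$ on a real set of length at most $4(M/2|\ell|)^{1/n}$.

The full coefficient $\gamma_L$ is a polynomial in $N_f$ of degree at most $L-1$. We have just shown that its $N_f^{L-1}$ coefficient $\ell_L$ obeys $\limsup|\ell_L|^{1/L}=\infty$. For a fixed integer $R$, the set of $N_f$ where $|\gamma_L|\le R^L$ for all $L$ thus has length at most $\inf_L4(R^L/2|\ell_L|)^{1/(L-1)}=0$. Convergence requires $N_f$ to lie in one of these countably many sets. Hence, for every $\omega$ and in each scheme, *the complete series for $\gamma_{\bar\psi\psi}$ has zero radius of convergence for almost every real $N_f$.*

## 4 Critical exponents.

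We now keep all powers of $N_f$ and restore the gauge parameter. Let $\Delta=11C_A/(4T_F)-N_f$, so that $\beta_1=-\frac43T_F\Delta$, and write

$$\beta=a^2f,\quad\alpha\gamma_\alpha=ah,\qquad f=\sum_{r\ge1}\beta_r(\alpha)a^{r-1},\quad h=\sum_{r\ge1}h_r(\alpha)a^{r-1}. \tag{4.1}$$

At $\Delta=0$ the one loop function is $h_1=-\frac12C_A\alpha(\alpha+3)$ in the linear covariant gauge. In the $SU(3)$ MAG it is $h_1=-\frac14(5\alpha^2+30\alpha+12)$, [23,24]. Let $\alpha_0$ be any of the simple zeros

$$\alpha_0=0,\ -3\quad\text{(linear gauge)},\qquad\alpha_0=-3\pm\sqrt{33/5}\quad\text{(MAG)}. \tag{4.2}$$

We consider any scheme ${\cal S}$ related to $\overline{\rm MS}$ by

$$a_{\cal S}=a+X_1(\alpha)a^2+\ldots,\qquad\alpha_{\cal S}=\alpha+O(a),\qquad m_{\cal S}=m[1+O(a)]$$

with coefficients that are polynomial in $N_f$ and analytic near $\alpha_0$. This covers every iMOM scheme, and also subtraction points with three different virtualities. The chain rule leaves $\beta_1$ and $h_1$ unchanged and gives

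$$\beta_2^{\cal S}(\alpha)=\beta_2^{\overline{\rm MS}}+X_1'(\alpha)h_1(\alpha). \tag{4.3}$$

A hat will denote evaluation at $\Delta=0$ and $\alpha=\alpha_0$. Thus $\hat\beta_2=C_A(7C_A+11C_F)$ in every scheme, and we put $a_0=-\beta_1/\hat\beta_2$.

Truncate all three renormalization group functions at $L\ge2$ loops. At the resulting fixed point near $(0,\alpha_0)$ define $\rho_L=-2\gamma_{\bar\psi\psi}$. Define $\tilde\omega_L$ as twice the eigenvalue of the stability matrix that is of order $\Delta^2$. For $\alpha_0=0$ these are the Landau gauge exponents of [2]. We shall show that

$$\boxed{\begin{aligned}\rho_L&=\rho+\frac{6C_F\hat\beta^{\cal S}_{L+1}}{\hat\beta_2}\,a_0^L+O(\Delta^{L+1})\\ \tilde\omega_L&=\tilde\omega-2(L-2)\hat\beta^{\cal S}_{L+1}\,a_0^{L+1}+O(\Delta^{L+2})\end{aligned}} \tag{4.4}$$

where the power series $\rho(\Delta)$ and $\tilde\omega(\Delta)$ do not depend on the scheme, on the gauge or on the choice of $\alpha_0$. We take as input the standard gauge independence of $\beta$ and $\gamma_{\bar\psi\psi}$ in the $\overline{\rm MS}$ scheme.

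First consider the untruncated functions. Both $f$ and $h$ vanish at $(a,\alpha,\Delta)=(0,\alpha_0,0)$, where

$$\begin{pmatrix}f_a&f_\alpha\\h_a&h_\alpha\end{pmatrix}=\begin{pmatrix}\hat\beta_2&0\\\hat h_2&\hat h_1'\end{pmatrix} \tag{4.5}$$

is invertible. So $f=h=0$ has a unique formal solution $a_*=a_0+O(\Delta^2)$, $\alpha_*=\alpha_0+O(\Delta)$. A change of scheme maps this solution to its counterpart and conjugates the stability matrix. It changes $\gamma_{\bar\psi\psi}$ by a derivative along the flow, which vanishes there. We may therefore compute the exponents in $\overline{\rm MS}$. There the stability matrix is triangular, and $\rho=-2\gamma_{\bar\psi\psi}(a_*)$ and $\tilde\omega=2\beta'(a_*)$ make no reference to the gauge. These are the series studied in [9,10,11,12].

The truncated system has the same Jacobian (4.5), so it has a unique nearby zero, analytic in $\Delta$. At $(a_*,\alpha_*)$ the truncated $f$ and $h$ equal $-\hat\beta_{L+1}a_0^L$ and $-\hat h_{L+1}a_0^L$, up to $O(\Delta^{L+1})$. Inverting (4.5), the zero is displaced by

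$$\delta a=\frac{\hat\beta_{L+1}}{\hat\beta_2}a_0^L+O(\Delta^{L+1}),\qquad\delta\alpha=O(\Delta^L). \tag{4.6}$$

The omitted terms of $\gamma_{\bar\psi\psi}$ are $O(\Delta^{L+1})$. Hence $\rho_L-\rho=6C_F\delta a+O(\Delta^{L+1})$, which is the first line of (4.4).

At a fixed point the stability matrix has rows $(a^2f_a,a^2f_\alpha)$ and $(ah_a,ah_\alpha)$. Writing the required eigenvalue as $a^2\nu$, the characteristic equation becomes

$$\nu=f_a-\frac{f_\alpha h_a}{h_\alpha-a\nu}. \tag{4.7}$$

Here $f_\alpha=O(\Delta)$ and the denominator tends to $\hat h_1'\ne0$, so $\nu=\hat\beta_2+O(\Delta)$. Truncation and the displacement (4.6) together change $f_a$ by $-L\hat\beta_{L+1}a_0^{L-1}+O(\Delta^L)$. They change $h_a$ by $O(\Delta^{L-1})$, and $f_\alpha$ and $h_\alpha$ by $O(\Delta^L)$. The fraction in (4.7) therefore changes only at $O(\Delta^L)$, and

$$\delta(a^2\nu)=2a_0\hat\beta_2\,\delta a-L\hat\beta_{L+1}a_0^{L+1}+O(\Delta^{L+2}).$$

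Inserting (4.6) completes the proof of (4.4).

At three loops both errors are controlled by $\hat\beta_4^{\cal S}$. In the Landau gauge this number can be found without a four loop calculation. At $\Delta=0$ the residue of $da/\beta$ at the origin is unchanged by a change of coupling, so $\hat\beta_4-\hat\beta_3^2/\hat\beta_2$ is invariant. This invariant is known from [9,10]. For $SU(3)$ the $\overline{\rm MS}$ values, [25], are $\hat\beta_2=107$, $\hat\beta_3=\frac{37117}{24}$ and $\hat\beta_4=-\frac{53981}9-21340\zeta_3$. Hence

$$\hat\beta_4^{\cal S}=\frac{(\hat\beta_3^{\cal S})^2}{107}-54002.97 . \tag{4.8}$$

Since $\hat\beta_3^{\cal S}$ is given in [2], this fixes the full four loop iMOM coefficient at $N_f=\frac{33}2$ for every $\omega$. The values in Table 2 agree at $\omega=1$ with [6] in all three schemes. With $a_0=2\Delta/321$, the leading errors are

$$\rho_3-\rho=\frac{64\,\hat\beta_4^{\cal S}}{107\cdot321^3}\Delta^3,\qquad\tilde\omega_3-\tilde\omega=-\frac{32\,\hat\beta_4^{\cal S}}{321^4}\Delta^4 . \tag{4.9}$$

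In each scheme $\hat\beta_4^{\cal S}$ has the same sign at $\omega=\frac12$ and $2$. The true exponents therefore lie outside the proposed error interval as $\Delta\to0$. Their distance from it tends to $1.5$, $27$ and $1.0$ times its width for iMOMq, iMOMh and iMOMg respectively.

The effect is visible at $N_f=16$, where the series of [12] gives $\rho=0.025902$. The three intervals in [2] are $[0.025821,0.025855]$, $[0.025826,0.025827]$ and $[0.026094,0.026247]$. Each lies on the side predicted by (4.9).

The MAG exponents of [2] were computed by solving $\beta(a,0)=0$ and differentiating with respect to $a$ alone. As $h_1(0)=-3$, equation (4.3) gives the two loop coefficient $107-3X_1'(0)$ at $\Delta=0$. At leading order in $\Delta$ both exponents are inversely proportional to this coefficient, so that

$$\lim_{\Delta\to0}\frac{\rho_L}{\rho}=\lim_{\Delta\to0}\frac{\tilde\omega_L}{\tilde\omega}=\frac{107}{107-3X_1'(0)}\qquad(\text{MAG at }\alpha=0). \tag{4.10}$$

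This holds at two and three loops, and at any higher order for which $\beta$ and $\gamma_{\bar\psi\psi}$ are regular at $\alpha=0$. The ratios in Table 2 range from $0.90$ to $1.06$ and do not depend on $L$. The MAG discrepancy near the top of the window is therefore not a truncation effect. By (4.4) it disappears at either of the true fixed points (4.2).

## 5 Discussion.

We have taken the iMOM renormalization group functions to all loop orders at leading order in $1/N_f$, and replaced the numerical evidence for scheme independence by the error formula (4.4). That formula also accounts for the agreement between gauges found in [14] near the top of the window. It shows why varying $\omega$ can mislead: the variation probes only the first term of (4.8) and misses the scheme independent second term.

We have not obtained the complete four loop functions for $\omega\ne1$. That needs three loop vertex functions with general kinematics. The nearest missing piece is the $C_A$ partner of (3.10), which involves two gluon chains attached to a quark triangle. The divergence result of section 3 allows an exceptional set of measure zero, so it does not decide the question for a particular integer $N_f$. Lastly, (4.4) concerns the expansion in $\Delta$ and gives no bound at the lower end of the conformal window.

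## A Quark triangle.

Here we derive (3.5). The one loop vertex is known, [26], but the amplitude we need follows quickly. We use $d=4-2\epsilon$ and the measure $d^dk/\pi^{d/2}$ with $\overline{\rm MS}$ normalization. The scalar bubble is $B=1/\epsilon+2$ at unit momentum, and $B-\ln\omega$ at the third leg. The quark loop multiplies the inverse gluon propagator by $J=1+ba_{\rm o}(B-\frac13)$.

The vertex integrand is $\frac14\mathrm{tr}[\gamma_\mu(\gamma\cdot k)\gamma_\nu(\gamma\cdot l_2)\gamma_\sigma(\gamma\cdot l_1)]/(k^2l_1^2l_2^2)$. Taking $\mu$ and $\nu$ orthogonal to $p_1$ and $p_2$ isolates the coefficient of $\delta_{\mu\nu}$, whose numerator is

$$(l_1\cdot l_2)k_\sigma-(k\cdot l_2)l_{1\sigma}-(k\cdot l_1)l_{2\sigma}+\frac{2k_\perp^2}{d-2}(l_1+l_2)_\sigma . \tag{A.1}$$

By symmetry its integral has the form $Is_\sigma$. Contracting with $s$ shows that the triangle with numerator $k_\sigma$ equals $\kappa s_\sigma$, where

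$$\kappa=\frac{T(0)-\ln\omega}{4-\omega},\qquad T(0)=\frac{2\,\mathrm{Cl}_2(\theta)}{\sin\theta}.$$

After writing the scalar products in terms of denominators, the first three terms of (A.1) contribute $\frac12[B-T(0)+(2-\omega)\kappa]$ to $I$.

The factor $2k_\perp^2/(d-2)$ raises the dimension by two. The last term thus contributes $2\kappa'-T'$, where primes denote the same integrals in $d+2$ dimensions. Using (2.8) for $T'$, and contracting with $s$ for $\kappa'$,

$$T'=\tfrac12(B-\ln\omega+1)-\kappa,\qquad(4-\omega)\kappa'=T'+B'(\omega)-B'(1) \tag{A.2}$$

with $B'(x)=-\frac x6(B+\frac23-\ln x)$. Adding the contributions gives $3I=B-\frac13-\lambda$, with $\lambda$ as in (3.5).

Gauge invariance requires the vertex and $J$ to have the same pole, which fixes the normalization. The vertex amplitude is therefore $\Gamma=1+3ba_{\rm o}I=J-\lambda ba_{\rm o}$. Since $\bar a=a_{\rm o}/J$, the iMOMg coupling $a_{\rm o}\Gamma^2/J^3$ equals $\bar a(1-\lambda b\bar a)^2$.

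| scheme | term | $\omega=\frac12$ | $\omega=1$ | $\omega=2$ |
|---|---|---|---|---|
| iMOMg | $N_f^4$ in $\beta_4$ | $-12.9217$ | $-20.4293$ | $-34.2722$ |
| iMOMg | $N_f^5$ in $\beta_5$ | $-74.806$ | $-137.779$ | $-274.641$ |
| iMOMg | $N_f^3$ in $\gamma_4$ | $-144.106$ | $-250.030$ | $-461.731$ |
| iMOMg | $N_f^4$ in $\gamma_5$ | $-709.66$ | $-1426.74$ | $-3120.52$ |
| iMOMq, iMOMh | $N_f^3$ in $\gamma_4$ | $-1.27275$ | $-4.85354$ | $-11.39832$ |
| iMOMq, iMOMh | $N_f^4$ in $\gamma_5$ | $-352/27$ | $-352/27$ | $-352/27$ |

Table 1. Leading four and five loop coefficients for $SU(3)$ in both gauges.

| vertex | $\omega=\frac12$ | $\omega=1$ | $\omega=2$ | $\omega=\frac12$ | $\omega=1$ | $\omega=2$ |
|---|---|---|---|---|---|---|
| quark | $-20603$ | $-26367$ | $-34048$ | $0.991$ | $0.955$ | $0.908$ |
| ghost | $-32630$ | $-32310$ | $-31459$ | $1.065$ | $1.059$ | $1.052$ |
| gluon | $113636$ | $156348$ | $227597$ | $0.950$ | $0.927$ | $0.898$ |

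Table 2. The Landau gauge coefficient $\hat\beta_4^{\cal S}$ (first three columns of numbers) and the MAG ratio (4.10) (last three) for $SU(3)$.
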